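# A short proof that Szczarba's twisting cochain is comultiplicative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz proved that the map $\Omega C(X)\to C(G)$ induced by Szczarba's twisting cochain is a morphism of dg bialgebras. We give a short proof, valid for every simplicial set, twisting function and coefficient ring. By induction, the failure of comultiplicativity on the universal simplex is a cycle. Because the formulas involved preserve the last vertex, it lies in a submodule that contains no non-zero cycle. No signs are computed and no terms are matched.

## 1. Introduction

Let $C(-)$ denote normalized chains over a commutative ring $\Bbbk$. Let $X$ be a non-empty simplicial set with a base vertex, $G$ a simplicial group and $\tau\colon X_{>0}\to G$ a twisting function. Szczarba [Sz] constructed an explicit twisting cochain $t\colon C(X)\to C(G)$, and hence a dga map
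$$f\colon \Omega C(X)\to C(G).$$
Both sides are dg bialgebras. The diagonal of the cobar construction is due to Baues [Ba] and Gerstenhaber–Voronov [GV].

**Theorem 1** (Franz [F2, Thm. 1.1]). *For all $X$, $G$, $\tau$ and $\Bbbk$ as above, $f$ is comultiplicative:*
$$\Delta f=(f\otimes f)\Delta .$$
*Hence $f$ is a morphism of dg bialgebras.*

### Previous results

For 1-reduced $X$, Hess–Parent–Scott–Tonks [HPST] proved comultiplicativity up to strong homotopy and checked the strict identity through degree 3. Hess–Parent–Scott [HPS] proved it for suspensions. Beyond these cases, two methods of proof are known.

1. Franz [F2] expands both sides and pairs off the terms. This requires a multi-shuffle generalization of a bijection of Szczarba, formulas for iterated faces of the Szczarba operators, three sign computations, and a cancellation argument over a poset of interval cuts.

2. For reduced $X$, Minichiello–Rivera–Zeinalian [MRZ1, MRZ2] give a conceptual proof. They identify the cobar construction with the chains on a cubical monoid, triangulate it, map the triangulation to the loop group, and identify the resulting chain map with Szczarba's. Franz [F3] gives a detailed version for 1-reduced $X$, based on the face and degeneracy identities for the Szczarba operators.

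### What is new

The contribution of this note is the proof in Sections 3 and 4. It uses none of the constructions just listed. Its only inputs are the two classical facts that the statement of Theorem 1 presupposes: $f$ and the diagonal of $\Omega C(X)$ are dga maps. In dimensions at least 2, the signs in their definitions play no role.

The operator $c$ in Section 3 is due to Morace–Prouté [MP]; see also [HT, §3]. They used it to characterize $t$ among natural twisting cochains with values in $C(G)$, and Franz [F1] used this characterization to compare $t$ with Shih's twisting cochain. The general principle that a contraction can determine a map exactly, rather than up to homotopy, is developed by Brumfiel–Morgan [BM], including for tensor products. The new observation is that such a uniqueness argument, carried out in $C(G)\otimes C(G)$, applies to both sides of the identity in Theorem 1.

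Section 5 uses the same lemma to reprove two further results of [F2].

## 2. Definitions

We follow the conventions of [F2]. An $m$-simplex of the standard simplex $\Delta[n]$ is a sequence $z=(z_0\le\dots\le z_m)$ in $\{0,\dots,n\}$. For $x\in X_n$ we write $x(z)$ for the corresponding $m$-simplex of $X$. The diagonal on normalized chains is
$$\Delta x=\sum_{i=0}^n x(0,\dots,i)\otimes\partial_0^{\,i}x,$$
and the product on $C(G)$ is induced by the shuffle map.

A twisting function consists of maps $\tau\colon X_{m+1}\to G_m$ for $m\geq 0$ such that
$$
\begin{aligned}
\partial_0\tau(x)&=\tau(\partial_0x)^{-1}\tau(\partial_1x), &\qquad \partial_i\tau(x)&=\tau(\partial_{i+1}x)\quad(i\ge1),\\
\tau(s_0x)&=1, & s_i\tau(x)&=\tau(s_{i+1}x)\quad(i\ge0).
\end{aligned}\tag{1}
$$
Put $\sigma(x)=\tau(x)^{-1}$.

### Szczarba's cochain

Let $S_m$ be the set of integer sequences $\mathbf i=(i_1,\dots,i_m)$ with $0\le i_s\le m-s$, and let $|\mathbf i|=\sum i_s$. For $\mathbf i\in S_m$ and $0\le k\le m$, the simplicial operator $D_{\mathbf i,k}$ takes $(m-k)$-simplices to $m$-simplices. It is defined by $D_{\emptyset,0}=\mathrm{id}$ and
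$$
D_{\mathbf i,k}=\begin{cases}
D'_{\mathbf j,k}\,s_0\,\partial_{i_1-k}&\text{if }k<i_1,\\
D'_{\mathbf j,k}&\text{if }k=i_1,\\
D'_{\mathbf j,k-1}\,s_0&\text{if }k>i_1.
\end{cases}\tag{2}
$$
Here $\mathbf j=(i_2,\dots,i_m)$, and $D'$ is obtained from $D$ by raising all indices and all dimensions by one.

Set $t(x)=0$ for $x\in X_0$ and $t(x)=\sigma(x)-1$ for $x\in X_1$. For $x\in X_{m+1}$ with $m\ge1$, set
$$
t(x)=\sum_{\mathbf i\in S_m}(-1)^{|\mathbf i|}\,
D_{\mathbf i,0}\sigma(x)\cdot D_{\mathbf i,1}\sigma(\partial_0x)\cdots D_{\mathbf i,m}\sigma(\partial_0^{\,m}x),\tag{3}
$$
where the products are taken in the group $G_m$.

Call $\partial_j$ a *last face* when it acts on $j$-simplices. We need only one property of the recursion (2):

> **(D)** Each $D_{\mathbf i,k}$ is a composite of degeneracies and of faces that are not last faces.

This follows by induction on $m$. The face displayed in (2) acts in dimension $m-k>i_1-k$, and passing from $D$ to $D'$ preserves the property.

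### The cobar construction

Let $x_0$ be the base vertex. The algebra $\Omega C(X)$ is the tensor algebra on the desuspension of $\ker\varepsilon\subset C(X)$. It is generated by the elements $\langle x\rangle=\mathbf s^{-1}(x-\varepsilon(x)x_0)$, where $x$ is a simplex. For $x\in X_n$ with $n\ge1$,
$$
d\langle x\rangle=-\sum_{i=0}^n(-1)^i\langle\partial_ix\rangle+\sum_{i=0}^n(-1)^i\langle x(0,\dots,i)\rangle\langle x(i,\dots,n)\rangle.\tag{4}
$$

The following two facts give Theorem 1 its meaning.

**(S)** (Szczarba [Sz, Thm. 2.1]; see also [HT, Thm. 7].) *The map $t$ is a twisting cochain. Explicitly, for every $x\in X_n$ with $n\ge2$,*
$$
d\,t(x)=-\sum_{i=0}^n(-1)^i\,t(\partial_ix)+\sum_{i=1}^{n-1}(-1)^i\,t(x(0,\dots,i))\,t(x(i,\dots,n)).\tag{5}
$$

Thus $f\langle x\rangle=t(x)$ defines a map of augmented dgas. It is implicit here that $t$ vanishes on degenerate simplices. We include a short proof of this in §5.1, independent of Theorem 1.

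**(B)** (Baues [Ba], Gerstenhaber–Voronov [GV], in the form recalled in [F2, §3].) *The diagonal of $\Omega C(X)$ is a dga map. For $x\in X_n$ it is given by*
$$
\Delta\langle x\rangle=\langle x\rangle\otimes1+\sum_I\pm\,
\langle x(a_1,\dots,b_1)\rangle\cdots\langle x(a_k,\dots,b_k)\rangle\otimes\langle x_I\rangle.\tag{6}
$$
*Here $I$ runs over all sequences $0\le a_1<b_1\le a_2<b_2\le\dots\le a_k<b_k\le n$ with $k\ge0$. The face $x_I$ is obtained from $x$ by deleting every vertex $j$ such that $a_s<j<b_s$ for some $s$. The signs depend only on $n$ and $I$, and they are $+$ for $n\le1$.*

Formula (6) is the interval cut formula defining the diagonal in [F2, §3], with $a_s=p_{2s-1}$ and $b_s=p_{2s}$. We have omitted the cuts with $a_s=b_s$ for some $s$, because their last factor is degenerate. Note that the vertices $0$, $n$, $a_s$ and $b_s$ are never deleted.

## 3. The universal simplex

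Fix $n$, and let $\iota=(0,\dots,n)\in\Delta[n]$. Let $\Gamma$ be the Kan loop group of $\Delta[n]$ with all its vertices identified [Ma, §26]. Explicitly, the group $\Gamma_m$ has generators $\tau(z)$ for $z\in\Delta[n]_{m+1}$, and relations $\tau(z)=1$ whenever $z_0=z_1$. Its faces and degeneracies are defined by (1), so $\tau\colon\Delta[n]_{>0}\to\Gamma$ is a twisting function.

Given any $(X,G,\tau)$ and $x\in X_n$, the rule $\tau(z)\mapsto\tau(x(z))$ defines a morphism of simplicial groups $\varphi\colon\Gamma\to G$, by (1). The definition of $t$ gives
$$\varphi_*\,t(z)=t(x(z))\qquad\text{for all }z\in\Delta[n].\tag{7}$$

Let $R_m\subset\Gamma_m$ be the subgroup generated by those $\tau(z)$ for which **$z$ ends in $n$**. Define homomorphisms
$$c\colon\Gamma_m\to\Gamma_{m+1},\qquad \tau(z_0,\dots,z_{m+1})\mapsto\tau(z_0,\dots,z_{m+1},n).$$
They have the following properties.

- **(a)** The family $R=(R_m)$ is stable under degeneracies and under faces that are not last faces.
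- **(b)** $c\,s_i=s_i\,c$ on $\Gamma_m$ for $0\le i\le m$.
- **(c)** For $y\in R_m$ we have $c\,y=s_my$. If $m\ge1$, we also have $c\,\partial_my=y$.

All maps involved are homomorphisms, so it suffices to check these on generators $\tau(z)$, using (1). For (a), none of the operators in question deletes the last entry of $z$. For (b), repeating an entry of $z$ commutes with appending $n$. For (c), let $z$ end in $n$. Then appending $n$ repeats the last entry, and deleting the last entry and then appending $n$ gives back $z$.

Put $A=C(\Gamma)$, and let $K_m\subset A_m$ be the span of $R_m$. It is spanned by a subset of the standard basis, so it is a direct summand of $A_m$.

**Lemma 2.** *If $z\in\Delta[n]$ ends in $n$, then $t(z)\in K$.*

*Proof.* This is clear if $\dim z\le1$. Let $\dim z=m+1\ge2$. For $0\le k\le m$ the simplex $\partial_0^{\,k}z$ ends in $n$, so $\sigma(\partial_0^{\,k}z)\in R_{m-k}$. By (D) and (a), every factor in (3) lies in the group $R_m$. ∎

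For $r\ge1$ define
$$L_r=(K_r\otimes K_0)\ \oplus\ \bigoplus_{q=1}^{r}\,(A_{r-q}\otimes K_q)\ \subset\ (A\otimes A)_r .$$
In words: the second factor lies in $K$, and when the second factor has degree $0$, the first lies in $K$ as well.

**Lemma 3.** *Let $r\ge1$. Then $\Delta K_r\subset L_r$, and neither $K_r$ nor $L_r$ contains a non-zero cycle.*

*Proof.* Let $y\in R_r$. The second factors $\partial_0^{\,i}y$ of $\Delta y$ lie in $R$ by (a), and for $i=r$ the first factor is $y$ itself. Hence $\Delta y\in L_r$.

By (b), $c$ induces a linear map $c\colon A\to A$ of degree $1$. By (c), it vanishes on $K$. For $y\in R_m$ with $m\ge1$, the faces $\partial_iy$ with $i<m$ lie in $R$, while $c\,\partial_my=y$. Therefore
$$c\,K=0\qquad\text{and}\qquad c\,d\,a=(-1)^m a\quad\text{for }a\in K_m,\ m\ge1.\tag{8}$$
In particular, $K_r$ contains no non-zero cycle.

Now let $w=w_0+\dots+w_r\in L_r$ be a cycle, with $w_q\in A_{r-q}\otimes K_q$. For $1\le q\le r$, the component of $dw=0$ in bidegree $(r-q,q-1)$ reads
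$$(d\otimes1)\,w_{q-1}+(1\otimes d)\,w_q=0.$$
Apply $1\otimes c$. By (8), the first term goes to $0$ and the second to $\pm w_q$. So $w_q=0$ for all $q\ge1$.

It follows that $(d\otimes1)\,w_0=0$. Since $w_0\in K_r\otimes K_0$, applying $c\otimes1$ gives $w_0=0$. ∎

## 4. Proof of Theorem 1

By (S) and (B),
$$U=\Delta f\qquad\text{and}\qquad V=(f\otimes f)\Delta$$
are dga maps $\Omega C(X)\to C(G)\otimes C(G)$. On generators they are given by
$$
\begin{aligned}
U\langle x\rangle&=\Delta\,t(x),\\
V\langle x\rangle&=t(x)\otimes1+\sum_I\pm\,t(x(a_1,\dots,b_1))\cdots t(x(a_k,\dots,b_k))\otimes t(x_I).
\end{aligned}\tag{9}
$$
These formulas do not involve the base vertex. We prove $U\langle x\rangle=V\langle x\rangle$ by induction on $n=\dim x$, for all $(X,G,\tau)$ simultaneously.

For $n=0$, both sides vanish. For $n=1$, put $g=\sigma(x)\in G_0$. The claim is then the identity
$$g\otimes g-1\otimes1=(g-1)\otimes1+1\otimes(g-1)+(g-1)\otimes(g-1).$$

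Let $n\ge2$. By (7) and (9), it suffices to treat $X=\Delta[n]$, $G=\Gamma$ and $x=\iota$, since the general case follows by applying $\varphi_*\otimes\varphi_*$. Put
$$w=U\langle\iota\rangle-V\langle\iota\rangle\in(A\otimes A)_{n-1}.$$

*The element $w$ is a cycle.* We have $dw=(U-V)\,d\langle\iota\rangle$. In (4), the products with $i=0$ and $i=n$ have a factor given by a vertex, so both $U$ and $V$ kill them. All other terms involve only simplices of dimension less than $n$, so $U$ and $V$ agree on them by induction.

*The element $w$ lies in $L_{n-1}$.* By Lemma 2 we have $t(\iota)\in K_{n-1}$. Hence $t(\iota)\otimes1\in L_{n-1}$, and $\Delta\,t(\iota)\in L_{n-1}$ by Lemma 3.

It remains to consider the summand of (9) indexed by $I$. The face $\iota_I$ ends in $n$, so the second factor $t(\iota_I)$ lies in $K$ by Lemma 2. This factor has degree $0$ only if $\iota_I$ is the edge $(0,n)$. That forces $k=1$ and $(a_1,b_1)=(0,n)$, and then the first factor is $t(\iota)\in K_{n-1}$. So every summand lies in $L_{n-1}$.

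By Lemma 3, $w=0$. This proves $\Delta f=(f\otimes f)\Delta$. Finally, $f$ preserves counits because $\varepsilon\,t=0$. ∎

**Remark.** The theorem does not follow formally from $U$ and $V$ being natural dga maps. The opposite of the diagonal (6) is also a natural dga map, and it agrees with (6) on vertices and edges. But $f$ is not comultiplicative for it. Indeed, for $n=2$ and $y=t(\iota)=\sigma(0,1,2)\,\sigma(1,2,2)$, the element
$$\Delta y=\sigma(0,1)\sigma(1,2)\otimes y+y\otimes\sigma(0,2)$$
is not symmetric. The proof distinguishes the two diagonals by the fact that the *second* factor in (6) always keeps the last vertex.

## 5. Two further applications of Lemma 3

### 5.1. Degenerate simplices

The following is proved in [F2, App. B] by an analysis of how the operators (2) commute with degeneracies. The proof below uses only (5) and Section 3.

**Proposition 4.** *For every $x\in X_n$ and $0\le p\le n$, we have $t(s_px)=0$ in $C(G)$.*

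*Proof.* We use induction on $n$. For $n=0$ we have $t(s_0x)=\sigma(s_0x)-1=0$.

Let $n\ge1$. By (7) it suffices to treat $z=s_p\iota\in\Delta[n]$. Apply (5) to $z$. In the first sum, the terms $i=p$ and $i=p+1$ cancel, and all other faces are degenerate. In each product in the second sum, one of the two simplices is degenerate. All these simplices have dimension at most $n$, so $d\,t(z)=0$ by induction. Since $t(z)\in K_n$ by Lemma 2, Lemma 3 gives $t(z)=0$. ∎

### 5.2. The twisted shuffle map

This subsection is not needed for Theorem 1. Let $F$ be a left $G$-space. The twisted product $X\times_\tau F$ has $\partial_0(x,y)=(\partial_0x,\tau(x)\,\partial_0y)$, and all its other operators act componentwise. Szczarba's twisted shuffle map
$$\psi\colon C(X)\otimes_tC(F)\to C(X\times_\tau F)$$
is a quasi-isomorphism of complexes [Sz]. Its source is a dg coalgebra by the construction in [F2, §8], which dualizes one of Kadeishvili–Saneblidze [KS]. We take this chain map and this dg coalgebra as given, and recall their formulas.

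For $F=G$ and $x\in X_n$,
$$
\psi(x\otimes1)=\sum_{\mathbf i\in S_n}(-1)^{|\mathbf i|}\bigl(D_{\mathbf i,0}x,\ D_{\mathbf i,1}\sigma(x)\cdots D_{\mathbf i,n}\sigma(\partial_0^{\,n-1}x)\bigr),\tag{10}
$$
$$
\Delta(x\otimes1)=\sum_{j=0}^n\sum_I\pm\,\bigl(x(0,\dots,j)\otimes\theta_{j,I}\bigr)\otimes\bigl((\partial_0^{\,j}x)_I\otimes1\bigr).\tag{11}
$$
Here $I$ is as in (6) for the simplex $\partial_0^{\,j}x$, and $\theta_{j,I}$ is the corresponding product of values of $t$, as in (9). The sign is $+$ for $n=0$.

For general $F$ and $y\in C(F)$,
$$\psi(x\otimes y)=\psi(x\otimes1)\cdot y,\qquad\Delta(x\otimes y)=\Delta(x\otimes1)\cdot\Delta y,$$
where the dots denote the pairings induced by the shuffle map and the action $G\times F\to F$.

**Theorem 5** (Franz [F2, Thm. 1.3]). *The map $\psi$ is a morphism of dg coalgebras.*

*Proof.* Counits are clearly preserved. Consider the chain map $\delta=\Delta\psi-(\psi\otimes\psi)\Delta$. The shuffle map is associative and is a coalgebra map [EM, (17.6)], so
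$$\delta(x\otimes y)=\delta(x\otimes1)\cdot\Delta y .$$
We show that this vanishes by induction on $n=\dim x$. For $n=0$, both $x\otimes1$ and $\psi(x\otimes1)=(x,1)$ are group-like.

Let $n\ge1$. By naturality, it suffices to show that $w=\delta(\iota\otimes1)$ vanishes for $X=\Delta[n]$ and $F=G=\Gamma$. The twisted differential of $\iota\otimes1$ is a sum of terms $z\otimes a$ with $\dim z<n$. Hence $w$ is a cycle by induction.

On $\Delta[n]\times_\tau\Gamma$, define $c(z,g)=((z,n),c\,g)$. Let $\widehat R_m$ be the set of $m$-simplices $(z,g)$ such that $z$ ends in $n$ and $g\in R_m$. Properties (a)–(c) hold for $c$ and $\widehat R$. They are checked componentwise, using $\tau(z)\in R_{m-1}$ for the twisted face $\partial_0$. The proof of Lemma 3 used nothing else, so it applies to the corresponding modules $\widehat K$ and $\widehat L_n$.

By (D) and (10), we have $\psi(z\otimes1)\in\widehat K$ whenever $z$ ends in $n$. Thus $\Delta\psi(\iota\otimes1)\in\widehat L_n$. By (11), every second factor in $(\psi\otimes\psi)\Delta(\iota\otimes1)$ also lies in $\widehat K$. Such a factor has degree $0$ only for $j=n$, and then the first factor is $\psi(\iota\otimes1)\in\widehat K_n$. Hence $w\in\widehat L_n$, and so $w=0$. ∎
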